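\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\oF}{\overline{\mathscr{F}}}
\newcommand{\cC}{\mathscr{C}}

\begin{document}
\title[The analytic Milnor fiber of a composite function]{Homotopy type of the analytic Milnor fiber of a composite function, and a non-archimedean Thom--Sebastiani theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
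We compute the homotopy type of the analytic Milnor fiber of $P(f_1,\ldots,f_r)$, where $P$ is any polynomial and the $f_i$ are function germs in separate variables. The ambient varieties may be singular, the characteristic is arbitrary, and no resolution of singularities is assumed. For a sum, we obtain a twisted join formula. It implies that the analytic Milnor fiber of a sum of two germs on smooth varieties is always contractible.

\vspace{5pt}\noindent MSC 2020: 14G22, 32S55, 14B05, 14D06
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field, and let $f$ be a function on a $k$-variety $X$ that vanishes at a closed point $x$. Nicaise and Sebag \cite{NS} attached to these data a Berkovich space $\F_f$ over $K=k((t))$, the analytic Milnor fiber. We write $\oF_f$ for its base change to the completed algebraic closure of $K$. Nicaise \cite{Ni}, building on Berkovich's work \cite{Be3} on proper families, showed that $\oF_f$ is homotopy equivalent to a dual complex coming from a strictly semi-stable model of $(f,x)$, when such a model exists. For $k=\mathbb{C}$, he identified its rational cohomology with the weight zero part of the nearby cohomology. He also stressed that this homotopy type holds non-additive information, which the motivic Milnor fiber forgets.

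The classical invariants of a singularity are usually computed from formulas for sums and compositions, because semi-stable models are hard to construct. In positive characteristic, they are not even known to exist. The purpose of this article is to prove such formulas for the homotopy type of $\oF_f$, in every characteristic.

Our first main result (Theorem \ref{comp}) reduces a composite function to a composite of functions of one variable. To every germ $f$ we attach a germ $\varphi$ of a Galois cover of the line, with group $G$, and a finite $G$-complex $\Delta\simeq\oF_f$. If $f_1,\ldots,f_r$ are germs on smooth varieties, then for every non-zero polynomial $P$ with $P(0)=0$,
\[
\oF_{P(f_1,\ldots,f_r)}\ \simeq\ \bigl(\oF_{P(\varphi_1,\ldots,\varphi_r)}\times\Delta_1\times\cdots\times\Delta_r\bigr)\big/(G_1\times\cdots\times G_r).
\]
In characteristic zero, one can take $\varphi_i(s)=s^d$. On singular varieties the same formula holds after collapsing the factor $\Delta_i$ over the locus $\varphi_i=0$.

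The second main result (Theorem \ref{TS}) is a Thom--Sebastiani theorem. Write $f\oplus g$ for the sum of two germs in separate variables. Then $\oF_{f\oplus g}$ is the homotopy colimit of the diagram of projections
\begin{equation}\label{zigzag}
\oF_f\ \longleftarrow\ \oF_f\times\F_g\ \longrightarrow\ \F_f\times\F_g\ \longleftarrow\ \F_f\times\oF_g\ \longrightarrow\ \oF_g ,
\end{equation}
where the products are those of topological spaces. If $f$ is a germ on a smooth variety, this becomes the join $\oF_f*\F_g$. If both varieties are smooth, then $\oF_{f\oplus g}$ is \emph{contractible} (Corollary \ref{contr}). This contrasts with the topological Milnor fiber of a sum, which is the join of the two Milnor fibers \cite{ST,Sa}.

Formulas of this kind were known for several other invariants. We mention \cite{Ne} for the topology of composite functions, \cite{SS} for the mixed Hodge structure of a sum, \cite{DL,GLM} for the motivic Milnor fiber, and \cite{Fu,Il} for $\ell$-adic vanishing cycles. L\^e Quy Thuong \cite{Le} used a decomposition of the analytic Milnor fiber of a sum to prove the motivic Thom--Sebastiani formula. Skeleta of products were studied in \cite[\S 9.8]{HL} and \cite{BM}. The idea of fibering the Milnor fiber of $P(f_1,\ldots,f_r)$ over that of $P$ is the classical one, as in \cite{Ne}. Our main tool is the deformation retraction of Hrushovski and Loeser \cite{HL}. In positive characteristic we also need Laumon's local Fourier transform \cite{La}, to show that wild ramification creates no loops. Our results concern homotopy types only. They do not settle the motivic monodromy conjecture, which was one of the reasons for introducing the analytic Milnor fiber.

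\bigskip

The article is organized as follows. Section \ref{sec-prelim} fixes notation, states the results of \cite{HL} that we use, and proves a gluing lemma. In Section \ref{sec-fam} we retract the fibers of $f$ onto a fixed complex, simultaneously over an arbitrary base. The formula for composite functions is proved in Section \ref{sec-comp}. Section \ref{sec-TS} treats sums; its key step is Proposition \ref{tree}, on the sum of two Galois covers of the line. In Section \ref{sec-coh} we specialize to characteristic zero and compare with the nearby cohomology.

\section{Preliminaries}\label{sec-prelim}
\subsection{Some notation}
The field $k$ is algebraically closed and carries the trivial absolute value. We fix a $t$-adic absolute value on $K=k((t))$, and we denote by $C$ the completion of an algebraic closure of $K$. We do not distinguish an analytic space from its underlying topological space. The symbol $\simeq$ means homotopy equivalence.

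For any $k$-algebra $B$, let $\cN(B)$ be the set of multiplicative semi-norms $B\to\R_{\ge0}$ that are trivial on $k$, with the topology of pointwise convergence. These semi-norms are ultrametric, so $\cN(B)$ is stable under $y\mapsto y^a$ for $a>0$. The functor $\cN$ turns filtered colimits of algebras into limits of spaces. If $B$ is of finite type over a non-archimedean extension $F$ of $k$, then $(\Spec B)^{an}$ is the subspace of $\cN(B)$ of the semi-norms that extend the absolute value of $F$.

By a \emph{retraction} of a space $W$ onto a subspace we always mean a strong deformation retraction $H:W\times[0,1]\to W$. It \emph{preserves} a map $w$ defined on $W$ if $w(H(y,\lambda))=w(y)$ for all $y$ and $\lambda$.

\subsection{The analytic Milnor fiber}
A \emph{germ} is a triple $(X,x,f)$, where $X=\Spec A$ is of finite type over $k$, $x$ is a closed point with ideal $\mathfrak m_x$, and $f\in\mathfrak m_x$ is not nilpotent in $\mathcal O_{X,x}$. We choose generators $h_1,\ldots,h_m\in\mathfrak m_x$ of the $k$-algebra $A$, and put
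\[
\delta=\delta_X=\max_j|h_j|.
\]
This is a continuous function on $\cN(B)$ for every $A$-algebra $B$. A semi-norm on $A$ with $\delta<1$ extends by continuity to $\widehat{\mathcal O}_{X,x}$, and satisfies $|f|\le\delta$. We put
\[
\F_f=\{y\in X_K^{an}\mid \delta<1,\ f=t\},\qquad \oF_f=\{y\in X_C^{an}\mid \delta<1,\ f=t\}.
\]
These spaces are non-empty, and depend only on the pair $(\widehat{\mathcal O}_{X,x},f)$.

\begin{definition}
A \emph{Galois germ} with group $G$ is a germ $(Z,z,\varphi)$, with $Z=\Spec R$ a smooth curve, together with an action of a finite group $G$ on $Z$ that fixes $z$ and $\varphi$. We require that the fraction field $L$ of $\widehat{\mathcal O}_{Z,z}$, viewed as an extension of $K$ by $t\mapsto\varphi$, is Galois with group $G$.
\end{definition}

We choose $\delta_Z$ to be $G$-invariant. Where $\delta_Z<1$, we have $|\varphi|=\delta_Z^{|G|}$. Every finite separable extension of $K$ is contained in the field $L$ of a Galois germ. Indeed, by Krasner's lemma it lies in a completion of a finite Galois extension of $k(t)$. One takes for $Z$ the normalization of $\A^1$ in this extension, and for $G$ the decomposition group. In characteristic zero, the germs $(\A^1,0,s^d)$ with $G=\mu_d$ suffice.

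For an $R$-algebra $B$, we put
\[
T(B)=\{y\in\cN(B)\mid \delta_Z(y)<1,\ |\varphi(y)|\neq0\}.
\]
The following rescaling appears in \cite{Be3} and \cite[\S4]{Ni}.

\begin{lemma}\label{rescale}
For $B$ of finite type over $R$, there is a homeomorphism
\[
T(B)\cong(\Spec B\otimes_RL)^{an}\times\,]0,1[,
\]
natural in $B$, whose second component is $|\varphi|$.
\end{lemma}
\begin{proof}
The restriction of $y\in T(B)$ to $R$ is a power of the absolute value of $L$. Send $y$ to $(y^a,|\varphi(y)|)$, with $a=\log|t|/\log|\varphi(y)|$. The completed residue field of $y^a$ contains $L$, so $y^a$ is a point of $(\Spec B\otimes_RL)^{an}$. This map and its obvious inverse are continuous.
\end{proof}

\begin{lemma}\label{smooth}
If $X$ is smooth at $x$, then $\F_f$ is contractible.
\end{lemma}
\begin{proof}
By Lemma \ref{rescale} for the trivial Galois germ, $\F_f\times\,]0,1[$ is homeomorphic to $W=\{y\in\cN(A)\mid\delta<1,\ |f|\ne0\}$. Write $\widehat{\mathcal O}_{X,x}=k[[x_1,\ldots,x_n]]$, so that $\delta=\max|x_j|>0$ on $W$. Let $\partial_\nu$ be the divided partial derivatives, and put
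\[
H(y,\lambda)(a)=\max_{\nu\in\mathbb N^n}|\partial_\nu a(y)|\,(\lambda\delta(y))^{|\nu|}.
\]
This is the supremum of $|a|$ on the closed polydisc with center $y$ and radius $\lambda\delta(y)$, so it is a multiplicative semi-norm. Since $|\partial_\nu a|\le 1$ and $\delta<1$, it is continuous in $(y,\lambda)$. The homotopy $H$ preserves $\delta$ and does not decrease $|f|$. It retracts $W$ onto the set of Gauss norms with equal radii in $]0,1[$, which is an interval.
\end{proof}

\subsection{Skeleta}
We call a space \emph{semi-algebraic} if it is endowed with a homeomorphism onto a semi-algebraic subset of some $\R^n$. The skeleta of \cite{HL} are piecewise linear subsets of $(\R\cup\{\infty\})^n$ with rational slopes. They become semi-algebraic after exponentiation.

\begin{theorem}[{\cite[Theorem 11.1.1 and \S\S14.1--14.2]{HL}}]\label{HL1}
Let $V$ be an affine $C$-scheme of finite type with an action of a finite group $G$. Let $\xi_1,\ldots,\xi_m$ be invariant functions on $V^{an}$, each a maximum of finitely many absolute values of regular functions. Then there is an equivariant retraction of $V^{an}$, preserving the $\xi_j$, onto a semi-algebraic subspace on which the action and the $\xi_j$ are semi-algebraic.
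\end{theorem}

We also need the compatibility of these retractions with products. Let $F$ be $k$ or $K$, and let $V$ be an affine $F$-scheme of finite type. Let $\delta$ be the maximum of the absolute values of a finite set of generators of $\mathcal O(V)$. For an affine $F$-scheme $S$ of finite type, we denote by $V_S^{\le1}$ the locus $\delta\le1$ in $(V\times_FS)^{an}$. For $S=\Spec L$ we write $V_L^{\le 1}$.

\begin{theorem}[{\cite[Theorem 11.1.1, \S9.8 and \S\S14.1--14.2]{HL}}]\label{HL2}
There are retractions $H_S$ of the spaces $V_S^{\le1}$, natural in $S$, that preserve $\delta$ and the projection to $S^{an}$. For every sufficiently large finite Galois extension $L$ of $F$, they have the following properties.
\begin{enumerate}
\item The image $\Upsilon\subset V_L^{\le1}$ of the retraction $H_{\Spec L}$ is a compact semi-algebraic space, on which $\delta$ and the Galois action are semi-algebraic.
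\item If $S$ is an $L$-scheme, the projections to $V_L^{\le1}$ and $S^{an}$ map the image of the retraction $H_S$ homeomorphically onto $\Upsilon\times S^{an}$.
\end{enumerate}
\end{theorem}

Since \cite{HL} is written in terms of stable completions, let us spell out the translation. Theorem 11.1.1 of \cite{HL} gives an $F$-definable retraction $h$ of $\widehat V$, preserving $\delta$, onto a copy of a definable subset of $\Gamma_\infty^w$. Here $w$ is a finite $F$-definable set, and we take $L$ so large that it splits $w$. By \cite[\S9.8]{HL}, $h\times\mathrm{id}$ is a homotopy on $\widehat{V\times S}$, and by \cite[\S14.1]{HL} it descends to a homotopy $H_S$ on the Berkovich space.

Explicitly, represent a point by $(v,s)\in V(\Omega)\times S(\Omega)$, where $\Omega$ is algebraically closed and maximally complete with value group $\R$. Its image at time $\lambda$ is the image of $h(v,\lambda)\in V_\Omega^{an}$ under the map to $(V\times_F S)^{an}$ defined by $s$. The point $h(v,1)$ is definable over $L$ from its coordinates in $\Gamma_\infty^w$, and these can be read off from its image in $V_L^{an}$. Hence the map in (2) is a continuous bijection. Both sides are proper over $S^{an}$, so it is a homeomorphism.

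\subsection{Two topological lemmas}
Recall that the quotient of a semi-algebraic space by a finite group of semi-algebraic homeomorphisms is semi-algebraic.

\begin{lemma}\label{PL}
Let $\Sigma$ be a compact semi-algebraic space with a semi-algebraic action of a finite group $G$. Let $\xi$ be a continuous invariant semi-algebraic function, and let $c\in\R$. Then $\{\xi<c\}$ retracts equivariantly onto a finite simplicial $G$-complex, and $\xi$ does not increase along the retraction. The complex can be chosen to contain a given finite subset of $\{\xi<c\}$. If $\xi\ge0$ and $c>0$ is small, it can be chosen to be $\{\xi=0\}$.
\end{lemma}
\begin{proof}
Triangulate $\Sigma/G$ compatibly with the orbit types and the given finite set, so that $\xi$ is affine on simplices \cite[\S9.3]{BCR}. After barycentric subdivision, this lifts to an equivariant triangulation of $\Sigma$. Retract $\{\xi<c\}$ linearly onto the full subcomplex spanned by the vertices with $\xi<c$. For the last assertion, take $c$ smaller than all non-zero values of $\xi$ at the vertices.
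\end{proof}

Let $W$ be a space with a continuous map $w=(w_1,\ldots,w_r):W\to\R_{\ge0}^r$. We call $W$ \emph{tame} if it has a retraction, preserving $w$, onto a compact semi-algebraic subspace on which $w$ is semi-algebraic. For $I\subset\{1,\ldots,r\}$, let $W_I$ be the locus where $w_i=0$ precisely for $i\in I$.

\begin{lemma}\label{glue}
Let $\theta:W\to W'$ be a map of tame spaces over $\R_{\ge0}^r$. Suppose that each map $W_I\to W'_I$ is a homotopy equivalence over $\R_{\ge0}^r$. Then $\theta$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Let $W^j$ be the locus where at most $j$ of the $w_i$ are non-zero. We show by induction that $W^j\to W'^j$ is a weak equivalence. For $j=0$ this is part of the hypothesis. For $j>0$, put
\[
\xi=\max_{|J|=j}\ \prod_{i\in J}w_i ,
\]
and cover $W^j$ and $W'^j$ by the open sets $\{\xi>0\}$ and $\{\xi<c\}$.

The set $W^j\cap\{\xi>0\}$ is the topological disjoint union of the $W_I$ with $|I|=r-j$. The homotopies in the hypothesis preserve $\xi$, so $\theta$ is a homotopy equivalence on $\{\xi>0\}$ and on $\{0<\xi<c\}$. By tameness and Lemma \ref{PL}, the inclusion of $W^{j-1}=W^j\cap\{\xi=0\}$ in $W^j\cap\{\xi<c\}$ is a homotopy equivalence for small $c$. The same holds for $W'$. By induction, $\theta$ is a weak equivalence on $\{\xi<c\}$, and hence on $W^j$ by \cite[Theorem 6.7.9]{tD}. Finally, tame spaces have the homotopy type of finite complexes.
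\end{proof}

\section{Retraction of the fibers over an arbitrary base}\label{sec-fam}
Fix a germ $(X,x,f)$, with $X=\Spec A$. We view $A$ as a $k[u]$-algebra by $u\mapsto f$. Likewise, the ring $R$ of a Galois germ is a $k[u]$-algebra by $u\mapsto\varphi$, and $K$ is one by $u\mapsto t$. The algebras $B$ below are not assumed to be finitely generated. This will allow us to take for $B$ a $C$-algebra, in which $u$ has nothing to do with the element $t$ of $C$.

\subsection{The non-zero fibers}
Given a Galois germ and an $R$-algebra $B$, let $E(B)$ be the set of points of $\cN(A\otimes_{k[u]}B)$ that lie over $T(B)$ and satisfy $\delta_X<1$. We denote the projection by $p:E(B)\to T(B)$.

\begin{prop}\label{family}
There are a Galois germ $(Z,z,\varphi)$ with group $G\ne 1$, a non-empty finite simplicial $G$-complex $\Delta$, and an integer $N>0$ with the following property. For every $R$-algebra $B$, there are a retraction $H_B$ of $E(B)$ onto a subspace $D(B)$, and a continuous map $\pi_B:E(B)\to\Delta$, such that:
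\begin{enumerate}
\item $H_B$ preserves $p$ and does not increase $\delta_X$;
\item $\pi_B\circ H_B(\cdot,1)=\pi_B$, and $(\pi_B,p):D(B)\to\Delta\times T(B)$ is a homeomorphism;
\item $\delta_X^N\le|u|$ on $D(B)$;
\item $H_B$ and $\pi_B$ are natural in $B$. They are also compatible with every ring homomorphism $B\to B'$ that is semi-linear with respect to some $\gamma\in G$, where $\gamma$ acts on $\Delta$.
\end{enumerate}
Any Galois germ whose field $L$ is sufficiently large can be used.
\end{prop}
\begin{proof}
Apply Theorem \ref{HL2} to $V=\Spec(A\otimes_{k[u]}K)$ and $\delta=\delta_X$, taking for $L$ the field of a Galois germ. By Lemma \ref{PL}, the space $\Upsilon\cap\{\delta<1\}$ retracts equivariantly onto a finite complex $\Delta$, without increasing $\delta$. Choose $N$ such that $\delta^N\le|t|$ on $\Delta$.

Suppose first that $B$ is of finite type over $R$, and put $S=\Spec(B\otimes_RL)$. Lemma \ref{rescale} gives
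\[
T(B)=S^{an}\times\,]0,1[,\qquad E(B)=\bigl(V_S^{\le1}\cap\{\delta<1\}\bigr)\times\,]0,1[.
\]
The homotopy $H_S$ retracts $E(B)$ onto a copy of $(\Upsilon\cap\{\delta<1\})\times T(B)$. We follow it by the retraction of the first factor onto $\Delta$. This defines $H_B$, and $\pi_B$ is the first component of $H_B(\cdot,1)$. Properties (1)--(3) hold by construction, since they are unaffected by rescaling. A semi-linear homomorphism induces a morphism between the corresponding $K$-schemes $S$. So (4) follows from the naturality of $H_S$ and the equivariance of the second retraction.

A general $B$ is the filtered union of its finitely generated $R$-subalgebras $B_\alpha$. Then $T(B)=\varprojlim T(B_\alpha)$ and $E(B)=\varprojlim E(B_\alpha)$. By (4), we can define $H_B$ and $\pi_B$ by passing to the limit. The fixed locus $D(B)$ of $H_B(\cdot,1)$ is $\varprojlim D(B_\alpha)=\Delta\times T(B)$, and all four properties persist.
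\end{proof}

We call $(Z,z,\varphi,G,\Delta,N)$ a \emph{splitting datum} for $f$. Take $B=L$ and $B=C$, with a fixed $K$-embedding $L\to C$, and restrict to the fibers of $p$ over the given absolute values. We get homotopy equivalences $\oF_f\to\F_f\otimes_KL\to\Delta$, of which the second is a $G$-homotopy equivalence. Since $\F_f=(\F_f\otimes_KL)/G$, this yields homotopy equivalences
\begin{equation}\label{models}
\oF_f\simeq\Delta,\qquad \F_f\simeq\Delta/G,
\end{equation}
which commute with the projections $\oF_f\to\F_f$ and $\Delta\to\Delta/G$.

\subsection{The special fiber}
For a $k$-algebra $B$, let $E_0(B)$ be the locus $\delta_X<1$ in $\cN((A/f)\otimes_kB)$. The locus $\delta_X=0$ is the image of the section of $E_0(B)\to\cN(B)$ defined by $x$.

\begin{prop}\label{special}
There is a retraction of $E_0(B)$ onto this section, natural in $B$, that preserves the projection to $\cN(B)$ and does not increase $\delta_X$.
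\end{prop}
\begin{proof}
Apply Theorem \ref{HL2} to $V=\Spec(A/f)$ over $F=L=k$. Let $\tau=H_{\Spec k}(\cdot,1)$. For $y\in V^{an}$ with $\delta_X(y)<1$, we have $|a(y)|\le\delta_X(y)$ if $a\in\mathfrak m_x$, and $|a(y)|=1$ otherwise. Hence $y^b$ tends to the point $x$ as $b\to\infty$, locally uniformly in $y$. It follows that
\[
(y,\lambda)\longmapsto\tau\bigl(y^{1/(1-\lambda)}\bigr)
\]
extends to a retraction of $\Upsilon\cap\{\delta_X<1\}$ onto $x$. It does not increase $\delta_X$.

For $B$ of finite type, first retract $E_0(B)$ onto $(\Upsilon\cap\{\delta_X<1\})\times\cN(B)$, and then contract the first factor. For general $B$, pass to the limit as before.
\end{proof}

\section{Homotopy type for a composite function}\label{sec-comp}
Let $(X_i,x_i,f_i)$ be germs, for $1\le i\le r$. Choose splitting data $(Z_i,z_i,\varphi_i,G_i,\Delta_i,N)$ with a common $N$, and write $Z_i=\Spec R_i$. Let $P\in k[u_1,\ldots,u_r]$ be a non-zero polynomial with $P(0)=0$. We consider the functions $P(f)=P(f_1,\ldots,f_r)$ on $\prod X_i$ and $P(\varphi)=P(\varphi_1,\ldots,\varphi_r)$ on $\prod Z_i$, and we put
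\[
G=\prod_iG_i,\qquad\Delta=\prod_i\Delta_i,\qquad Q=\bigl(\oF_{P(\varphi)}\times\Delta\bigr)/G .
\]

Let $\widetilde M$ be the quotient of $\oF_{P(\varphi)}\times\Delta$ in which $(s,d)$ and $(s,d')$ are identified whenever $d_i=d_i'$ for all $i$ with $\varphi_i(s)\ne0$. We put $M=\widetilde M/G$. Let $c\Delta_i$ be the cone obtained from $\Delta_i\times[0,1[$ by collapsing $\Delta_i\times\{0\}$. Since $\Delta$ is compact, we have
\begin{equation}\label{cone}
\widetilde M=\oF_{P(\varphi)}\times_{[0,1[^r}\prod_ic\Delta_i ,
\end{equation}
where $\oF_{P(\varphi)}$ maps to $[0,1[^r$ by the functions $|\varphi_i|$.

\begin{theorem}\label{comp}
There is a homotopy equivalence $\theta:\oF_{P(f)}\to M$. If every $X_i$ is smooth at $x_i$, then the projection $Q\to M$ is also a homotopy equivalence, so that
\[
\oF_{P(f)}\simeq\bigl(\oF_{P(\varphi)}\times\Delta_1\times\cdots\times\Delta_r\bigr)/(G_1\times\cdots\times G_r).
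\]
\end{theorem}
\begin{proof}
\emph{Step 1: a tower of fiber products.} Let $B_0$ be the coordinate ring of the hypersurface $P(\varphi)=t$ in $(\prod Z_i)_C$. Define inductively
\[
B_i=\mathcal O(X_i)\otimes_{k[u_i]}B_{i-1},
\]
where $u_i$ maps to $f_i$ on the left and to $\varphi_i$ on the right. Let $Y_i\subset(\Spec B_i)^{an}$ be defined by $\delta_{Z_j}<1$ for all $j$, and $\delta_{X_j}<1$ for $j\le i$. We obtain a tower of $G$-spaces
\[
Y_r\to Y_{r-1}\to\cdots\to Y_0=\oF_{P(\varphi)}.
\]

We claim that the projection $Y_r\to\oF_{P(f)}$ identifies $\oF_{P(f)}$ with $Y_r/G$. It is proper, because $|u_i|=\delta_{Z_i}^{|G_i|}$. Let $y$ be a point of the target, with completed residue field $\mathscr H(y)$. If $u_i(y)=0$, then the $Z_i$-coordinate of a point above $y$ must be $z_i$. Otherwise, $\mathscr H(y)$ contains $k((u_i))$, and the field $L_i$ of the Galois germ defines a $G_i$-torsor over $\mathscr H(y)$. The fiber above $y$ is the set of points of the product of these torsors. It is a single $G$-orbit, which proves the claim.

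\emph{Step 2: the map $\theta$.} The locus $u_i\neq0$ in $Y_i$ is the inverse image, in the space $E(B_{i-1})$ attached to $f_i$, of the subspace $Y_{i-1}\cap\{u_i\ne0\}$ of $T(B_{i-1})$. So Proposition \ref{family} gives a map $\pi_i$ from this locus to $\Delta_i$. The map $(\pi_i,|u_i|)$ extends continuously to a map $Y_i\to c\Delta_i$, which sends the locus $u_i=0$ to the vertex. By \eqref{cone}, these maps define an equivariant map $\widetilde\theta:Y_r\to\widetilde M$ over $Y_0$. We let $\theta$ be its quotient by $G$.

\emph{Step 3: compact pieces.} For $0<\rho<1$, we use a superscript $\rho$ for the subspaces cut out by
\[
|u_i|\le\rho,\qquad\delta_{X_i}^N\le\rho ,
\]
where the second condition is imposed whenever $\delta_{X_i}$ is defined. These subspaces are compact, and every compact subset lies in one of them. We view them as spaces over $\R^r_{\ge0}$ by the functions $|u_i|$.

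Theorem \ref{HL1}, applied with the functions $|u_i|$ and $\delta_{X_i}$, shows that $\oF_{P(f)}^{\,\rho}$ is tame. Applied to $\Spec B_0$, with the group $G$ and the functions $|u_i|$ and $\delta_{Z_i}$, it gives an equivariant retraction of $Y_0$ onto a semi-algebraic subspace. This retraction preserves the $|u_i|$, so it induces retractions of $Q$ and of $M$. Thus $Q^\rho$ and $M^\rho$ are tame. The same retractions show that $\oF_{P(f)}$, $Q$ and $M$ have the homotopy type of CW complexes. It is therefore enough to prove both assertions for the subspaces with superscript $\rho$, and we can use Lemma \ref{glue}.

\emph{Step 4: the strata.} Fix $I\subset\{1,\ldots,r\}$. If $i\notin I$, then by Proposition \ref{family} the map
\[
(\pi_i,p):(Y_i^\rho)_I\longrightarrow\Delta_i\times(Y_{i-1}^\rho)_I
\]
is a homotopy equivalence over $(Y_{i-1}^\rho)_I$. Indeed, the retraction respects the condition $\delta_{X_i}^N\le\rho$ by property (1), and all of $\Delta_i\times(Y_{i-1}^\rho)_I$ satisfies this condition by property (3). The retraction is $G$-equivariant by property (4).

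If $i\in I$, we apply Proposition \ref{special} to the algebra $B_{i-1}/(u_i)$. It shows that
\[
(Y_i^\rho)_I\longrightarrow(Y_{i-1}^\rho)_I
\]
is a $G$-homotopy equivalence over its target.

Composing these $r$ equivalences, we see that
\[
\widetilde\theta:(Y_r^\rho)_I\longrightarrow(Y_0^\rho)_I\times\prod_{i\notin I}\Delta_i=\widetilde M_I^\rho
\]
is a $G$-homotopy equivalence over $(Y_0^\rho)_I$. After dividing by $G$, the hypothesis of Lemma \ref{glue} holds for $\theta$. This proves the first assertion.

\emph{Step 5: the smooth case.} For $i\in I$, the group $G_i$ acts trivially on $(Y_0)_I$. Hence
\[
Q^\rho_I=M_I^\rho\times\prod_{i\in I}\Delta_i/G_i .
\]
If $X_i$ is smooth at $x_i$, then $\Delta_i/G_i$ is contractible by \eqref{models} and Lemma \ref{smooth}. So Lemma \ref{glue} applies to $Q^\rho\to M^\rho$ as well.
\end{proof}

\section{The Thom--Sebastiani theorem}\label{sec-TS}
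\subsection{The sum of two Galois germs}
Fix a prime $\ell$ that is invertible in $k$, and let $I_K$ be the absolute Galois group of $K$. For a germ $f$, write $\Phi^i_f$ for the stalk at $x$ of the $i$-th sheaf of vanishing cycles, with coefficients in $\overline\Q_\ell$. We use the following known results.
\begin{enumerate}
\item[(a)] The \'etale cohomology of $\oF_f$ with coefficients in $\Z/\ell^n$ is $I_K$-equivariantly isomorphic to the stalk at $x$ of the nearby cycles \cite[3.5]{Be2}.
\item[(b)] Let $\mathrm{char}\,k>0$, and let $\varphi,\psi$ be germs on smooth curves with isolated critical points. Then $\Phi^i_{\varphi\oplus\psi}=0$ for $i\ne1$, and $\Phi^1_{\varphi\oplus\psi}$ is the local additive convolution $\Phi^0_\varphi*\Phi^0_\psi$ \cite{Fu,Il}.
\item[(c)] Let $\mathrm{char}\,k>0$. The local Fourier transform $\mathcal F^{(0,\infty')}$ is an exact equivalence from the category of $\overline\Q_\ell$-representations of $I_K$ to the category of representations with slopes $<1$ of the inertia group at infinity. It takes local convolution to the tensor product \cite[2.4.3 and 2.7.2.2]{La}.
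\item[(d)] Let $Y$ be a smooth projective curve with semi-stable reduction over a finite extension $K'$ of $K$. Then $I_{K'}$ acts unipotently on $H^1_{\acute et}(Y_C,\overline\Q_\ell)$. The images of the operators $\sigma-1$, for $\sigma\in I_{K'}$, span the cohomology of the dual graph, that is, the image of the singular cohomology group $H^1(Y_C^{an},\overline\Q_\ell)$. See \cite[Expos\'e IX, \S\S10--12]{SGA7} and \cite[\S4.3]{Be1}.
\end{enumerate}

\begin{prop}\label{tree}
Let $\varphi$ and $\psi$ be Galois germs with non-trivial groups. Then the curve $\cC=\oF_{\varphi\oplus\psi}$ is connected, and it contains no subspace homeomorphic to a circle.
\end{prop}
\begin{proof}
We first show that $\Phi^0_{\varphi\oplus\psi}=0$, and that $\Phi^1_{\varphi\oplus\psi}$ is a semi-simple representation of $I_K$. In characteristic zero, the sum is formally isomorphic to $s_1^d+s_2^e$. This is an isolated singularity with finite monodromy, and the claim is classical.

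In positive characteristic, $\varphi$ and $\psi$ are separable, so (b) applies. The representations $\Phi^0_\varphi$ and $\Phi^0_\psi$ factor through finite groups, so they are semi-simple. The representations with slopes $<1$ are stable under subquotients. By (c), a representation is therefore semi-simple if and only if its Fourier transform is. By a theorem of Chevalley, a tensor product of finite-dimensional semi-simple representations over a field of characteristic zero is semi-simple. It follows from (c) that $\Phi^0_\varphi*\Phi^0_\psi$ is semi-simple, and the claim follows from (b).

By (a), the curve $\cC$ is connected and $H^1_{\acute et}(\cC,\overline\Q_\ell)$ is semi-simple. The curve $\cC$ is also smooth. Indeed, the derivatives of $\varphi$ and $\psi$ are non-zero power series over $k$, so their only zero in the open unit disc is the origin. Hence $\cC$ is open in $Y_C^{an}$, where $Y_C$ is the smooth compactification of the smooth locus of the algebraic curve $\varphi+\psi=t$. We choose a finite normal extension $K'$ of $K$ over which this compactification is defined and has semi-stable reduction. Consider the $I_{K'}$-equivariant restriction map
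\[
\mathrm{res}:H^1_{\acute et}(Y_C,\overline\Q_\ell)\longrightarrow H^1_{\acute et}(\cC,\overline\Q_\ell).
\]
The source is unipotent. The target is semi-simple, since $I_{K'}$ is normal in $I_K$. So $I_{K'}$ acts trivially on the image. By (d), the map $\mathrm{res}$ vanishes on the singular cohomology of $Y_C^{an}$.

Now suppose that $\cC$ contains a circle. The compact space $Y_C^{an}$ has dimension one \cite[3.2.6]{Be1}, so a homeomorphism from this circle to $S^1$ extends to a continuous map $Y_C^{an}\to S^1$. Let $\alpha\in H^1(Y_C^{an},\Z)$ be its class. For every $n$, the associated $\Z/\ell^n$-covering is connected over the circle, and hence over $\cC$. Thus $\alpha$ has order $\ell^n$ in $H^1_{\acute et}(\cC,\Z/\ell^n)$ for every $n$. This means that $\mathrm{res}(\alpha)\ne0$, a contradiction.
\end{proof}

\subsection{The join formula}
\begin{theorem}\label{TS}
For any two germs $(X,x,f)$ and $(X',x',g)$, the space $\oF_{f\oplus g}$ is homotopy equivalent to the homotopy colimit of the diagram \eqref{zigzag}.
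\end{theorem}
\begin{proof}
Choose splitting data for $f$ and $g$, with functions $\varphi,\psi$, groups $G,G'$, and complexes $\Delta,\Delta'$. Put $\Gamma=G\times G'$ and $\cC=\oF_{\varphi\oplus\psi}$. Let $O$ and $O'$ be the zero sets of $\varphi$ and $\psi$ in $\cC$. They are disjoint, because $\varphi+\psi=t$. The set $O$ is the fiber $\oF_\psi$, on which $G$ acts trivially and $G'$ acts simply transitively. So
\[
O\cong\Gamma/G,\qquad O'\cong\Gamma/G'.
\]

Let $\Lambda$ be any $\Gamma$-space containing $O\sqcup O'$. In $\Lambda\times\Delta\times\Delta'$, collapse the factor $\Delta$ over $O$ and the factor $\Delta'$ over $O'$, and let $M(\Lambda)$ be the quotient of the resulting space by $\Gamma$. This construction takes equivariant homotopy equivalences relative to $O\sqcup O'$ to homotopy equivalences. By Theorem \ref{comp}, we have $\oF_{f\oplus g}\simeq M(\cC)$.

Apply Theorem \ref{HL1} to the algebraic curve $\varphi+\psi=t$, with the functions $|\varphi|$, $|\psi|$ and $\xi$, where $\xi$ is the maximum of the functions $\delta$ of the two Galois germs. The retraction fixes the finite set $O\sqcup O'$, since it preserves $|\varphi|$ and $|\psi|$. Next, apply Lemma \ref{PL}, with $c=1$, to the compact part $\xi\le1$ of the skeleton. We find that $\cC$ retracts equivariantly onto a finite $\Gamma$-complex $\Lambda$ containing $O\sqcup O'$. By Proposition \ref{tree}, this complex is connected and contains no circle. So it is a tree.

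The finite group $\Gamma$ fixes a point $o$ of $\Lambda$, and $\Lambda$ contracts equivariantly to $o$ along geodesics. Let $\Lambda_0$ be the cone on the finite set $O\sqcup O'$. Send its vertex to $o$, and its edges to the geodesics from $o$ to the points of $O\sqcup O'$. This is an equivariant map $\Lambda_0\to\Lambda$ between equivariantly contractible spaces, so it is an equivariant homotopy equivalence. The inclusions of $O\sqcup O'$ are equivariant cofibrations, so it is even an equivariant homotopy equivalence relative to $O\sqcup O'$. Therefore $\oF_{f\oplus g}\simeq M(\Lambda_0)$.

It remains to describe $M(\Lambda_0)$. It maps to $\Lambda_0/\Gamma$, which consists of two segments with a common vertex. The fiber over this vertex is $\Delta/G\times\Delta'/G'$. The fiber over an interior point of the segment leading to $O$ is $\Delta/G\times\Delta'$, and the fiber over its end point is $\Delta'$. The other segment is symmetric. Hence $M(\Lambda_0)$ is the union of the mapping cylinders of the projections
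\[
\Delta\longleftarrow\Delta\times\Delta'/G'\longrightarrow\Delta/G\times\Delta'/G'\longleftarrow\Delta/G\times\Delta'\longrightarrow\Delta'.
\]
By \eqref{models}, the diagram \eqref{zigzag} maps to this one by homotopy equivalences. So the two homotopy colimits are equivalent.
\end{proof}

\begin{cor}\label{contr}
Let $(X,x,f)$ and $(X',x',g)$ be germs.
\begin{enumerate}
\item If the projections $\oF_f\to\F_f$ and $\oF_g\to\F_g$ are homotopy equivalences, then $\oF_{f\oplus g}\simeq\oF_f*\oF_g$.
\item If $X$ is smooth at $x$, then $\oF_{f\oplus g}\simeq\oF_f*\F_g$.
\item If $X$ and $X'$ are smooth at $x$ and $x'$, then $\oF_{f\oplus g}$ is contractible.
\end{enumerate}
\end{cor}
\begin{proof}
The join $U*V$ is the homotopy colimit of $U\leftarrow U\times V\to V$. In case (1), the two middle arrows of \eqref{zigzag} are homotopy equivalences, which gives the result.

In case (2), Lemma \ref{smooth} allows us to replace $\F_f$ by a point. The diagram becomes
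\[
\oF_f\longleftarrow\oF_f\times\F_g\longrightarrow\F_g\longleftarrow\oF_g\stackrel{\mathrm{id}}{\longrightarrow}\oF_g .
\]
The last two arrows contribute a mapping cylinder, which retracts onto $\F_g$. What remains is $\oF_f*\F_g$. In case (3), the space $\F_g$ is contractible too, and so is this join.
\end{proof}

\begin{cor}
Assume that $\mathrm{char}\,k\ne2$ and that $X$ is smooth at $x$. If $f$ has multiplicity two at $x$ and is not a square in $\widehat{\mathcal O}_{X,x}$, then $\oF_f$ is contractible.
\end{cor}
\begin{proof}
Choose \'etale coordinates $x_1,\ldots,x_n$ such that $\partial_1^2f(x)\ne0$. The hypersurface $X'=\{\partial_1f=0\}$ is smooth at $x$. By the splitting lemma, $f$ is formally isomorphic to $s^2\oplus g$, with $g=f|_{X'}$. The germ $g$ is non-zero because $f$ is not a square. Now apply Corollary \ref{contr}(3).
\end{proof}

\begin{example}
Smoothness cannot be omitted in Corollary \ref{contr}(3). Let $\mathrm{char}\,k\neq2$. Take $f=s^2$ on $\A^1$, and $g=a+b$ on the curve $ab=0$. Both $\oF_f$ and $\F_g$ consist of two points, so $\oF_{f\oplus g}$ is homotopy equivalent to a circle. This can be checked directly: $\oF_{f\oplus g}$ consists of two discs with coordinate $s$, glued at the two points where $s^2=t$.
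\end{example}

\section{Comparison with the nearby cohomology}\label{sec-coh}
In this section, $k$ has characteristic zero. We keep the notation of Section \ref{sec-comp}. We can take $\varphi_i=s_i^d$ and $G_i=\mu_d$, for one sufficiently divisible integer $d$.

\subsection{Products}
Unlike sums, products keep the topology of their factors.

\begin{cor}\label{prod}
Let $H$ be the kernel of the multiplication map $\mu_d^r\to\mu_d$. Then
\[
\oF_{f_1\cdots f_r}\simeq(\Delta_1\times\cdots\times\Delta_r)/H .
\]
\end{cor}
\begin{proof}
For $P=u_1\cdots u_r$, no $\varphi_i$ vanishes on $\oF_{P(\varphi)}$, so $M=Q$. The space $\oF_{P(\varphi)}$ is the disjoint union of the $d$ domains $s_1\cdots s_r=\tau$, where $\tau^d=t$. Each of them retracts onto its skeleton of monomial points, which is an open simplex with coordinates $\log|s_i|$. These retractions commute with $\mu_d^r$, and $H$ fixes each skeleton pointwise. So $\oF_{P(\varphi)}$ is equivariantly homotopy equivalent to $\mu_d^r/H$, and the result follows from Theorem \ref{comp}.
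\end{proof}

\subsection{The weight zero part}
Now let $k=\mathbb C$, and let all ambient varieties be smooth. Write $W_0(f)$ for the weight zero part of the rational cohomology of the topological Milnor fiber of $f$. By \cite[\S5]{Ni}, we have $W_0(f)\cong H^*(\oF_f,\Q)$. Theorem \ref{comp} and the K\"unneth formula give an isomorphism of graded vector spaces
\[
W_0\bigl(P(f_1,\ldots,f_r)\bigr)\cong\Bigl(W_0\bigl(P(s_1^d,\ldots,s_r^d)\bigr)\otimes W_0(f_1)\otimes\cdots\otimes W_0(f_r)\Bigr)^{\mu_d^r}.
\]

For an isolated singularity in $n\ge2$ variables, the dimension of the reduced part of $W_0$ is the number of Jordan blocks of size $n$ of the monodromy. A sum has no such blocks, by the theorem of Sebastiani and Thom \cite{ST}. So in this case the rational cohomology in Corollary \ref{contr}(3) could have been predicted. The corollary also excludes torsion and a fundamental group, which the rational mixed Hodge structure does not detect. By \cite[\S4]{Ni}, it says that the dual complex of the exceptional fiber is contractible in every strictly semi-stable model of a sum.

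\begin{example}
The monodromy of A'Campo's curve $f=(x^2+y^3)(x^3+y^2)$ has exactly one Jordan block of size two \cite{AC}. So the complex $\Delta$ attached to $f$ is a connected graph with a unique cycle, and it retracts equivariantly onto this cycle. Since $\Delta/\mu_d$ is contractible, a generator of $\mu_d$ acts on the cycle by a reflection.

Let $f_1,\ldots,f_r$ be copies of $f$ in separate variables. By Corollary \ref{prod}, the space $\oF_{f_1\cdots f_r}$ is homotopy equivalent to the quotient of $(S^1)^r$ by the reflections in an even number of coordinates. This quotient consists of two cubes glued along their boundaries. Hence $\oF_{f_1\cdots f_r}\simeq S^r$. By Corollary \ref{contr}, adding the square of one new variable makes the analytic Milnor fiber contractible, although it only suspends the topological one.
\end{example}

\begin{thebibliography}{99}
\bibitem{AC} N.~A'Campo, \emph{Sur la monodromie des singularit\'es isol\'ees d'hypersurfaces complexes}, Invent. Math. 20 (1973).
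\bibitem{Be1} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.
\bibitem{Be2} V.~G. Berkovich, \emph{Vanishing cycles for formal schemes II}, Invent. Math. 125 (1996).
\bibitem{Be3} V.~G. Berkovich, \emph{A non-Archimedean interpretation of the weight zero subspaces of limit mixed Hodge structures}, in: Algebra, arithmetic, and geometry I, Progr. Math. 269, Birkh\"auser, 2009.
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{BM} M.~Brown and E.~Mazzon, \emph{The essential skeleton of a product of degenerations}, Compos. Math. 155 (2019).
\bibitem{DL} J.~Denef and F.~Loeser, \emph{Motivic exponential integrals and a motivic Thom--Sebastiani theorem}, Duke Math. J. 99 (1999).
\bibitem{tD} T.~tom Dieck, \emph{Algebraic topology}, European Math. Soc., 2008.
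\bibitem{Fu} L.~Fu, \emph{A Thom--Sebastiani theorem in characteristic $p$}, Math. Res. Lett. 21 (2014).
\bibitem{SGA7} A.~Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I} (SGA 7 I), Lecture Notes in Math. 288, Springer, 1972.
\bibitem{GLM} G.~Guibert, F.~Loeser and M.~Merle, \emph{Nearby cycles and composition with a nondegenerate polynomial}, Int. Math. Res. Not. (2005), no. 31.
\bibitem{HL} E.~Hrushovski and F.~Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton Univ. Press, 2016.
\bibitem{Il} L.~Illusie, \emph{Around the Thom--Sebastiani theorem}, with an appendix by W.~Zheng, Manuscripta Math. 152 (2017).
\bibitem{La} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
\bibitem{Le} L\^e Quy Thuong, \emph{The motivic Thom--Sebastiani theorem for regular and formal functions}, arXiv:1405.7065.
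\bibitem{Ne} A.~N\'emethi, \emph{Generalized local and global Sebastiani--Thom type theorems}, Compositio Math. 80 (1991).
\bibitem{Ni} J.~Nicaise, \emph{Singular cohomology of the analytic Milnor fiber, and mixed Hodge structure on the nearby cohomology}, J. Algebraic Geom. 20 (2011); arXiv:0710.0330.
\bibitem{NS} J.~Nicaise and J.~Sebag, \emph{Motivic Serre invariants, ramification, and the analytic Milnor fiber}, Invent. Math. 168 (2007).
\bibitem{Sa} K.~Sakamoto, \emph{Milnor fiberings and their characteristic maps}, in: Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975.
\bibitem{SS} J.~Scherk and J.~H.~M. Steenbrink, \emph{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. 271 (1985).
\bibitem{ST} M.~Sebastiani and R.~Thom, \emph{Un r\'esultat sur la monodromie}, Invent. Math. 13 (1971).
\end{thebibliography}
\end{document}
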